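\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\rVol}{\operatorname{rVol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A positive formula for the truncated Ehrhart-like polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galashin, Hopkins, McConville and Postnikov attached two families of counting functions, symmetric and truncated, to root system chip-firing. They conjectured that all of these are polynomials with nonnegative integer coefficients, and Hopkins and Postnikov proved this for the symmetric family. We prove it for the truncated family, for every root system, which completes the proof of the conjecture. Our formula for the coefficients comes from identifying stabilization with a minimum in the Bruhat order on weights. We also show that a simpler formula proposed by Hopkins and Postnikov holds exactly in Types~A and~B, and we give a classification-free proof of their lemma on projections of root polytopes.
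\end{abstract}

\maketitle

\section{Introduction and statement of results}

Interval-firing was introduced by Galashin, Hopkins, McConville and Postnikov~\cite{GHMP}. We begin by recalling its definition.

Let $\Phi$ be an irreducible, reduced, crystallographic root system in a Euclidean space $V$, with positive roots $\Phi^+$, Weyl group $W$, root lattice $Q$ and weight lattice $P$. Let $\kk\colon\Phi\to\mathbb Z_{\ge0}$ be $W$-invariant, and put $\rho_\kk=\frac12\sum_{\alpha\in\Phi^+}\kk(\alpha)\alpha$. The \emph{truncated interval-firing process} on $P$ has the moves
\[
\mu\longrightarrow\mu+\alpha\qquad\text{for $\alpha\in\Phi^+$ with }-\kk(\alpha)\le\ip{\mu}{\alpha^\vee}\le\kk(\alpha)-1 .
\]
The \emph{symmetric} process also allows $\ip\mu{\alpha^\vee}=-\kk(\alpha)-1$. One calls $\kk$ \emph{good} unless there are two root lengths and $\kk$ vanishes on the short roots but not on the long ones. In particular, constant functions are good.

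For good $\kk$, both processes lead from any weight to a unique stable weight. The stable weights of the truncated process are $\eta_\kk(\lambda)=\lambda+w_\lambda\rho_\kk$ for $\lambda\in P$, where $w_\lambda\in W$ is the shortest element with $w_\lambda^{-1}\lambda$ dominant. Write $s^\tr_\kk(\mu)=\lambda$ if $\mu$ stabilizes to $\eta_\kk(\lambda)$, and set
\[
L^\tr_\lambda(\kk)=\#(s^\tr_\kk)^{-1}(\lambda).
\]
The functions $L^{\mathrm{sym}}_\lambda(\kk)$ are defined in the same way from the symmetric process.

Conjectures 1 and 2 of~\cite{GHMP} assert that both families consist of polynomials in the values of $\kk$ with nonnegative integer coefficients. Hopkins and Postnikov~\cite[Theorem 1.1]{HP} proved this for $L^{\mathrm{sym}}_\lambda$. For $L^\tr_\lambda$, polynomiality was proved in~\cite{GHMP} when $\Phi$ is simply laced. To our knowledge, polynomiality in the other types was open, and positivity was open even in Type~A.

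We settle the truncated case. For $\lambda\in P$, let
\[
\Psi_\lambda=\{\beta\in\Phi^+:\ip\lambda{\beta^\vee}\ge2\}\cup\{\beta\in-\Phi^+:\ip\lambda{\beta^\vee}\ge1\}.
\]
For $w\in W$, let $C_w=\cone(w\Phi^+)$. Given a linearly independent set $X\subseteq\Phi^+$, we denote images in $V/\Span X$ by a bar; spans are always real. Define
\begin{equation}\label{eq:m}
m_\lambda(X)=\#\left\{a\in\overline Q\cap\cone(\overline{\Psi_\lambda}):
\begin{array}{l}\text{for some $w\in W$ we have $a\in\overline{C_w}$}\\
\text{and $a-\overline\beta\notin\overline{C_w}$ for all $\beta\in\Psi_\lambda$}\end{array}\right\},
\end{equation}
where $\cone(\varnothing)=\{0\}$. This number turns out to be finite. Finally, let $\rVol_Q(X)$ be the index of $\mathbb ZX$ in $Q\cap\Span X$, and let $\kk^X=\prod_{\alpha\in X}\kk(\alpha)$.

\begin{thm}\label{thm:main}
For every $\lambda\in P$ and every good $\kk$,
\[
L^\tr_\lambda(\kk)=\sum_{\substack{X\subseteq\Phi^+\\ X\text{ linearly independent}}}m_\lambda(X)\,\rVol_Q(X)\,\kk^X .
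\]
In particular, $L^\tr_\lambda$ is a polynomial with nonnegative integer coefficients, and it depends only on the set $\Psi_\lambda$.
\end{thm}

Summing this formula over a $W$-orbit gives the orbit sum from which the symmetric formula of~\cite{HP} is derived (Remark~\ref{rem:sym}).

The first ingredient in the proof is a description of stabilization that involves no firing. Let $\Pi(v)=\conv(Wv)$ and $\Pi^Q(\lambda)=\Pi(\lambda)\cap(\lambda+Q)$. Fix any point $c$ of the fundamental alcove
\[
\mathfrak A=\{x\in V:0<\ip x{\alpha^\vee}<1\text{ for all }\alpha\in\Phi^+\}.
\]
The \emph{Bruhat order} $\preceq$ on $P$ is generated by the steps along root directions that move a weight closer to $c$; see Section~\ref{sec:background}.

\begin{thm}\label{thm:closest}
For good $\kk$ and $\mu\in P$, the weight $s^\tr_\kk(\mu)$ is the Bruhat-least element of $\mu-\Pi^Q(\rho_\kk)$. In particular, it is the unique point of this set nearest to $c$.
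\end{thm}

The second ingredient concerns the polytopes $K_\lambda=\conv\{\nu\in P:\nu\preceq\lambda\}$. We will see that $\sum_{\nu\preceq\lambda}L^\tr_\nu(\kk)$ counts lattice points in $K_\lambda+\Pi(\rho_\kk)$. A theorem of~\cite{HP} expresses this count in terms of the affine subspaces that meet $K_\lambda$. Recovering a single $L^\tr_\lambda$ then requires M\"obius inversion over the Bruhat order. The symmetric case is handled in~\cite{HP} using meets of dominant weights, but the Bruhat order has no meets in general. The following ``rounding'' theorem takes their place.

\begin{thm}\label{thm:round_intro}
Let $M\subseteq V$ be a nonempty polytope whose edges are parallel to roots, and let $\Lambda\in P/Q$. Then $\{\nu\in\Lambda:K_\nu\cap M\neq\varnothing\}$ has a Bruhat-least element.
\end{thm}

No integrality is assumed of $M$. The proofs of Theorems~\ref{thm:main}--\ref{thm:round_intro} do not use the classification of root systems.

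Hopkins and Postnikov proposed the simpler formula
\begin{equation}\label{eq:HP}
L^\tr_\lambda(\kk)\overset{?}{=}\sum_X\rVol_Q(X)\,\kk^X,
\end{equation}
summed over the linearly independent $X\subseteq\Phi^+$ such that $\ip\lambda{\alpha^\vee}\in\{0,1\}$ for all $\alpha\in\Phi^+\cap\Span X$. They found counterexamples by computer in $G_2$, $C_3$, $C_4$ and $D_4$, and asked whether it holds in Types A and B~\cite[Conjecture 4.1 and Question 4.2]{HP}.

\begin{thm}\label{thm:AB}
Formula~\eqref{eq:HP} holds for all $\lambda\in P$ and all good $\kk$ if and only if $\Phi$ is of Type~A or Type~B. In every other type it fails when $\lambda$ is the highest short root.
\end{thm}

Here $C_2=B_2$ and $D_3=A_3$, and all roots of a simply laced system count as short.

The paper is organized as follows. Section~\ref{sec:round} proves Theorem~\ref{thm:round_intro} and applies it to affine subspaces. Section~\ref{sec:tr} proves Theorems~\ref{thm:main}, \ref{thm:closest} and~\ref{thm:AB}. Section~\ref{sec:future} lists what remains open. The appendix, which is independent of the rest, gives a uniform proof of the one lemma in~\cite{HP} that was proved case by case. References to~\cite{HP} follow the numbering of the arXiv version.

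\section{Rounding in the Bruhat order}\label{sec:round}

In this section $\Phi$ may be reducible or empty, since we will induct on its rank. We fix a coset $\Lambda\in P/Q$.

\subsection{Background on the Bruhat order and generalized permutohedra}\label{sec:background}

For $\lambda\in P$, $\beta\in\Phi$ and an integer $m\ge1$, we have
\begin{equation}\label{eq:dist}
|\lambda-m\beta-c|^2-|\lambda-c|^2=m|\beta|^2\bigl(m-\ip{\lambda-c}{\beta^\vee}\bigr).
\end{equation}
This is never zero, because $\ip c{\beta^\vee}\notin\mathbb Z$. When it is negative we write $\lambda\searrow\lambda-m\beta$ and call this a \emph{descent}. The condition does not depend on $c\in\mathfrak A$, and
\[
\Psi_\lambda=\{\beta\in\Phi:\ip{\lambda-c}{\beta^\vee}>1\}=\{\beta\in\Phi:\lambda\searrow\lambda-\beta\}.
\]
We write $\nu\preceq\lambda$ if some sequence of descents leads from $\lambda$ to $\nu$. The set $S_\lambda=\{\nu:\nu\preceq\lambda\}$ is finite and lies in $\lambda+Q$, and $K_\lambda=\conv S_\lambda$.

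Consider the arrangement of the hyperplanes $\ip x{\beta^\vee}=j$ for $\beta\in\Phi$ and $j\in\mathbb Z$. A descent reflects $\lambda$ in one of these hyperplanes that strictly separates $\lambda$ from $\mathfrak A$. Thus $\preceq$ is the usual Bruhat order from the theory of nonsymmetric Macdonald polynomials~\cite{Mac}. We use the standard fact that, if $s$ is the reflection in a wall of $\mathfrak A$, then this wall is the only hyperplane of the arrangement separating $\mathfrak A$ from $s\mathfrak A$~\cite[Chapter 4]{Hum}.

Let $\alpha_1,\dots,\alpha_n$ be the simple roots, and let $\xi_1,\dots,\xi_n$ be the dual basis. The dual cone of $C_w$ is the closed chamber $D_w=\cone(w\xi_1,\dots,w\xi_n)$. The faces of the cones $D_w$ form the \emph{Coxeter fan}. Let $\Xi$ be the finite set of all the vectors $w\xi_i$, and write $x\le_w y$ if $y-x\in C_w$.

A nonempty polytope $K$ is a \emph{generalized permutohedron} if it has a $\le_w$-greatest point $K^w$ for every $w\in W$. Equivalently, its support function $h_K(\xi)=\max_{x\in K}\ip x\xi$ is linear on every $D_w$. Equivalently again, its edges are parallel to roots; see~\cite{ACEP}. This class is closed under Minkowski sums, negation and passing to faces. In particular, $K$ also has a $\le_w$-least point $K_{(w)}$.

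Two generalized permutohedra $K$ and $M$ meet exactly when $0\in K-M$. Since $h_{K-M}(\xi)=\ip{K^w-M_{(w)}}\xi$ on $D_w$, we get
\begin{equation}\label{eq:meet}
K\cap M\ne\varnothing\iff h_{K-M}\ge0\text{ on }\Xi\iff M_{(w)}\le_wK^w\text{ for all }w.
\end{equation}
With $\rho=\frac12\sum_{\alpha\in\Phi^+}\alpha$, the polytope $\Pi(\rho)=-\Pi(\rho)$ has normal fan equal to the Coxeter fan.

\subsection{Bruhat intervals and cones}

We claim no novelty for the next proposition. It is an affine form of a familiar property of Bruhat interval polytopes and Demazure polytopes~\cite{TW,BJK}, and it follows from the usual lifting argument. For Type A see also~\cite{BWB}, and for other comparisons of the affine Bruhat order with root order see~\cite{Sch}.

\begin{prop}\label{prop:GP}
Each $K_\lambda$ is a generalized permutohedron.
\end{prop}

\begin{proof}
We show by induction on $|\lambda-c|$ that $S_\lambda$ has a $\le_w$-greatest element for every $w$. If $\lambda$ lies in the closure of $\mathfrak A$, then $S_\lambda=\{\lambda\}$. Otherwise some wall $\ip x{\gamma^\vee}=j$ strictly separates $\lambda$ from $\mathfrak A$. Choose signs so that $\ip c{\gamma^\vee}>j$, and let $s$ be the reflection in this wall. Then $\lambda\searrow s\lambda$.

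If $x\searrow y$, then either $y=sx$ or $sx\searrow sy$. Indeed, any other hyperplane that separates $x$ from $\mathfrak A$ also separates $x$ from $s\mathfrak A$, and we can apply $s$. Following chains of descents from $\lambda$, we see that $S_\lambda$ is $s$-stable. The same observation shows that $S_{s\lambda}\cup sS_{s\lambda}$ is closed under descents. Hence
\[
S_\lambda=S_{s\lambda}\cup sS_{s\lambda}.
\]

Suppose $\gamma\in w\Phi^+$, and let $x\in S_{s\lambda}$. If $\ip x{\gamma^\vee}\ge j$, then $sx\le_wx$. If not, then $x\searrow sx$, so $sx\in S_{s\lambda}$. Thus the $\le_w$-greatest element of $S_{s\lambda}$ is also greatest in $S_\lambda$.

If $\gamma\notin w\Phi^+$, the previous case applies to $s_\gamma w$. The map $s$ preserves $S_\lambda$ and carries $\le_{s_\gamma w}$ to $\le_w$, so we are done.
\end{proof}

The next proposition is a local-to-global principle of the kind common in discrete convex analysis~\cite{Mur}.

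\begin{prop}\label{prop:cone}
For $u\in V$ and $w\in W$, the set $T=\Lambda\cap(u+C_w)$ has a Bruhat-least element, which we denote by $\lceil u\rceil_w$. For every other $x\in T$ there is a root $\beta\in\Psi_x$ with $x-\beta\in T$.
\end{prop}

\begin{proof}
Put $g(x)=|x-c|^2$, and let $\lambda$ minimize $g$ on $T$. Let $x\in T\setminus\{\lambda\}$. Write $x-\lambda=b_+-b_-$, where $b_+$ and $b_-$ are nonnegative integer combinations of disjoint subsets of the basis $w\alpha_1,\dots,w\alpha_n$.

Express each of $b_\pm$ as a sum of as few elements of $w\Phi^+$ as possible. Two roots in the same sum have nonnegative inner product, since otherwise their sum would be a root. Two roots from different sums have disjoint supports, and so have nonpositive inner product. We therefore obtain $x-\lambda=\beta_1+\dots+\beta_r$ with $\beta_i\in\Phi$ and $\ip{\beta_i}{\beta_j}\ge0$ for all $i,j$.

Each $x-\beta_i$ is $\ge_w x-b_+$. The point $x-b_+$ is the coordinatewise minimum of $x$ and $\lambda$, so $x-\beta_i\in T$. Moreover,
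\[
0\ge g(\lambda)-g(x)=\sum_i\bigl(g(x-\beta_i)-g(x)\bigr)+2\sum_{i<j}\ip{\beta_i}{\beta_j}.
\]
By~\eqref{eq:dist} no term of the first sum is zero, so some term is negative. This gives the required root in $\Psi_x$. Repeating the step decreases $g$ and can end only at $\lambda$. Hence $\lambda\preceq x$.
\end{proof}

For $\nu\in\Lambda$, the vertex $K_\nu^w$ belongs to $S_\nu$. Therefore $u\le_wK^w_\nu$ if and only if $\lceil u\rceil_w\preceq\nu$. By~\eqref{eq:meet}, every generalized permutohedron $M$ satisfies
\begin{equation}\label{eq:crit}
K_\nu\cap M\ne\varnothing\iff\lceil M_{(w)}\rceil_w\preceq\nu\ \text{ for all }w\in W.
\end{equation}

\subsection{The rounding theorem}

We prove Theorem~\ref{thm:round_intro} in the following sharper form.

\begin{thm}\label{thm:round}
For every generalized permutohedron $M$, one of the weights $\lceil M_{(w)}\rceil_w$, $w\in W$, is Bruhat-greatest among them. Denote it by $r(M)$. Then, for $\nu\in\Lambda$,
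\[
K_\nu\cap M\neq\varnothing\iff r(M)\preceq\nu.
\]
\end{thm}

\begin{proof}
The second assertion follows from the first by~\eqref{eq:crit}. We prove the first by induction on the rank, the case of rank $0$ being trivial. The idea is to thicken $M$ and then shrink it back.

For real $t\ge0$, put
\[
M(t)=M+t\Pi(\rho),\qquad \lambda_w(t)=\lceil M(t)_{(w)}\rceil_w=\lceil M_{(w)}-tw\rho\rceil_w .
\]
Let $E$ be the set of $t\ge0$ for which the family $(\lambda_w(t))_{w\in W}$ has a greatest member. We must show that $0\in E$.

For large $t$, the polytope $M(t)$ contains a point of $\Lambda$ nearest to $c$. All the $\lambda_w(t)$ then equal this point, so $E\ne\varnothing$.

The set $\Lambda\cap(M_{(w)}-tw\rho+C_w)$ is cut out of $\Lambda$ by finitely many weak inequalities on linear forms, and these forms take discrete values on $\Lambda$. The inequalities relax as $t$ grows. Hence for every $t$, all the $\lambda_w$ are constant on some interval $[t,t+\varepsilon)$. It follows that $E$ has a smallest element, which we call $t$ from now on.

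Suppose that $t>0$, and let $\lambda$ be the greatest of the $\lambda_w(t)$. By~\eqref{eq:crit}, the polytope
\[
N=K_\lambda-M(t)=(K_\lambda-M)+t\Pi(\rho)
\]
contains $0$. Since $t>0$, the normal fan of $N$ is exactly the Coxeter fan. Thus the normal cone $\sigma=\{\xi:h_N(\xi)=0\}$ of $N$ at $0$ is a face of a chamber.

\medskip
\noindent\emph{Claim. There is $w\in W$ with $\sigma\subseteq D_w$ and $\lambda_w(t)=\lambda$.}
\medskip

This is clear if $\sigma=\{0\}$. Otherwise put $U=\sigma^\perp$. Then $\Phi'=\Phi\cap U$ is a root system of smaller rank that spans $U$, with root lattice $Q\cap U$. We give it the positive system $\Phi^+\cap U$.

Choose $\xi_0$ in the relative interior of $\sigma$. Let $F$ be the face of $K_\lambda$ on which $\xi_0$ is maximal, and let $M'$ be the face of $M(t)$ on which $\xi_0$ is minimal. These two extreme values agree, because $h_N(\xi_0)=0$. Each of $F$ and $M'$ lies in a translate of $U$, and both contain the nonempty set $K_\lambda\cap M(t)$. So they lie in the same translate $H$ of $U$. The set $H\cap\Lambda$ is nonempty, as it contains the vertices of $F$.

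Identify $H$ with $U$ by orthogonal projection. This preserves pairings with the coroots of $\Phi'$. It turns $H\cap\Lambda$ into a coset of the root lattice in the weight lattice of $\Phi'$, and $M'$ into a generalized permutohedron for $\Phi'$. Every descent for $\Phi'$ is a descent for $\Phi$. The chambers of $\Phi'$ correspond to the chambers $D_w\supseteq\sigma$. For such a $w$, the order $\le_w$ restricts on $H$ to the order of the corresponding chamber, and $M(t)_{(w)}$ is the least point of $M'$.

The inductive hypothesis now provides $w$ with $\sigma\subseteq D_w$ and a weight $\lambda'\in H\cap\Lambda$ with the following two properties:
\begin{enumerate}
\item[(i)] $\lambda'\preceq x$ for every $x\in H\cap\Lambda$ with $x\ge_wM(t)_{(w)}$;
\item[(ii)] $K_{\lambda'}$ meets $M'$.
\end{enumerate}
For (ii) we used that $K_{\lambda'}$ contains the corresponding polytope for $\Phi'$.

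By (ii) and~\eqref{eq:crit}, we have $\lambda\preceq\lambda'$. Next, $\lambda_w(t)\preceq\lambda$, so $\lambda_w(t)$ lies in $K_\lambda$. It is also $\ge_wM(t)_{(w)}$, and $\xi_0\in D_w$. Hence its pairing with $\xi_0$ is at least $\min_{M(t)}\xi_0=\max_{K_\lambda}\xi_0$, which forces $\lambda_w(t)\in F\subseteq H$. Now (i) gives
\[
\lambda'\preceq\lambda_w(t)\preceq\lambda\preceq\lambda',
\]
and the claim follows.

Fix $w$ as in the claim. Take $t'\in[0,t)$ so close to $t$ that $h_{K_\lambda-M(t')}(\xi)>0$ for all $\xi\in\Xi\setminus\sigma$. This is possible because $\Xi$ is finite and $h_N>0$ off $\sigma$. Put $\nu=\lambda_w(t')$. Then $\nu\succeq\lambda_w(t)=\lambda$, so $K_\nu\supseteq K_\lambda$. Consequently
\[
h_{K_\nu-M(t')}(\xi)\ge0
\]
for $\xi\in\Xi\setminus\sigma$. The same inequality holds for $\xi\in\sigma\subseteq D_w$, because $\nu\ge_wM(t')_{(w)}$.

By~\eqref{eq:meet}, $K_\nu$ meets $M(t')$. By~\eqref{eq:crit}, $\nu$ is then the greatest of the weights $\lambda_{w'}(t')$, $w'\in W$. So $t'\in E$, which contradicts the choice of $t$. Therefore $t=0$.
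\end{proof}

\subsection{Rounding of slices}

Let $X\subseteq\Phi^+$ be linearly independent. An \emph{$X$-slice} is an affine subspace $A=\mu+\Span X$ with $\mu\in\Lambda$. Note that $K_\nu$ may meet $A$ even if $S_\nu$ does not.

\begin{cor}\label{cor:slice}
For each $X$-slice $A$ there is a unique $r(A)\in\Lambda$ such that, for $\nu\in\Lambda$,
\[
K_\nu\cap A\ne\varnothing\iff r(A)\preceq\nu .
\]
Moreover, $r(A)$ is the Bruhat-least element of $\Lambda\cap(A+C_w)$ for some $w\in W$.
\end{cor}

\begin{proof}
The generalized permutohedra $M_j=\mu+j\sum_{\alpha\in X}[-\alpha,\alpha]$, for $j\ge1$, increase to $A$. The weights $r(M_j)$ weakly decrease in the Bruhat order, so they are eventually constant. Their eventual value $r(A)$ has the first property, which determines it uniquely.

Some $w$ satisfies $r(A)=\lceil(M_j)_{(w)}\rceil_w$ for infinitely many $j$. The cones $(M_j)_{(w)}+C_w=M_j+C_w$ increase to $A+C_w$, and this gives the second property.
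\end{proof}

The condition $r(A)=\lambda$ can be tested using only $\Psi_\lambda$.

\begin{prop}\label{prop:local}
Let $A$ be an $X$-slice and let $\lambda\in\Lambda$. Then $r(A)=\lambda$ if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $A$ meets $\lambda-\cone(\Psi_\lambda)$;
\item[(b)] for some $w\in W$, the set $A+C_w$ contains $\lambda$ but contains no $\lambda-\beta$ with $\beta\in\Psi_\lambda$.
\end{enumerate}
Consequently, $m_\lambda(X)$ is the number of $X$-slices $A$ with $r(A)=\lambda$, and it is finite.
\end{prop}

\begin{proof}
The weight $\lambda$ is the point of $S_\lambda$ farthest from $c$, so it is a vertex of $K_\lambda$. By Proposition~\ref{prop:GP}, an edge of $K_\lambda$ at $\lambda$ ends at a point $\lambda-m\beta\in S_\lambda$ with $\beta\in\Phi$ and $m\ge1$ an integer. By~\eqref{eq:dist}, $\beta\in\Psi_\lambda$. Conversely, $\lambda-\beta\in K_\lambda$ for all $\beta\in\Psi_\lambda$. Thus the tangent cone of $K_\lambda$ at $\lambda$ is $\lambda-\cone(\Psi_\lambda)$. If $r(A)=\lambda$, conditions (a) and (b) now follow from Corollary~\ref{cor:slice}.

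Assume (a) and (b). Applying Proposition~\ref{prop:cone} to the cones $M_j+C_w$ of the previous proof, we see that $\lambda$ is the least element of $\Lambda\cap(A+C_w)$. Since $K_{r(A)}$ meets $A$, its vertex $K_{r(A)}^w$ lies in $A+C_w$. Hence $\lambda\preceq r(A)$. It remains to show that $K_\lambda$ meets $A$.

Take $y\in A\cap(\lambda-\cone(\Psi_\lambda))$, and suppose $y\notin K_\lambda$. The point $y$ satisfies every defining inequality of $K_\lambda$ that is tight at $\lambda$. So the segment from $\lambda$ to $y$ leaves $K_\lambda$ at a point $y'$ of a face $F$ that does not contain $\lambda$. By convexity $y'\in A+C_w$, and hence $F^w\in A+C_w$. But $F^w$ is a vertex of $K_\lambda$ other than $\lambda$, so $F^w\prec\lambda$. This contradicts the minimality of $\lambda$. Therefore $y\in K_\lambda$.

Finally, $A\mapsto a=\overline\lambda-\overline A$ is a bijection from the $X$-slices to $\overline Q$, and it turns (a) and (b) into the conditions in~\eqref{eq:m}. The count is finite because $\overline Q$ is a lattice and $K_\lambda$ is bounded.
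\end{proof}

\section{Truncated Ehrhart-like polynomials}\label{sec:tr}

\subsection{Background on interval-firing and lattice points}

From now on $\Phi$ is irreducible and $\kk$ is good. Write $Z=\Pi^Q(\rho_\kk)$. We use the following standard facts; see~\cite[Section 2.1]{HP}.
\begin{itemize}
\item The weight $\rho_\kk$ is dominant, and $\Pi(\rho_\kk)=\sum_{\alpha\in\Phi^+}\kk(\alpha)[-\alpha/2,\alpha/2]$. In particular, $Z=-Z$.
\item A point $z\in D_w$ lies in $\Pi(\rho_\kk)$ if and only if $z\le_ww\rho_\kk$.
\item Every coset of the root lattice in the weight lattice contains exactly one weight whose pairings with all positive coroots lie in $\{0,1\}$ (see~\cite{Ste}). This holds for reducible systems as well.
\end{itemize}

From~\cite[Lemma 11.1 and Corollary 11.5]{GHMP} we take the description of truncated stabilization recalled in the introduction. We also need the permutohedron non-escaping lemma~\cite[Lemma 8.2]{GHMP}, in the special case which says that no move of the symmetric process joins a point of $Z$ to a point outside $Z$. We use it in the following form.

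\begin{lemma}\label{lem:escape}
If $z\in Z$ and $\beta\in\Phi$ satisfy $z+\beta\notin Z$, then $\ip z{\beta^\vee}\ge\kk(\beta)$.
\end{lemma}

\begin{proof}
Since $Z=-Z$, we may assume $\beta\in\Phi^+$. We have $\ip z{\beta^\vee}\ge0$, as otherwise $z+\beta$ would lie between $z$ and $s_\beta z$. The non-escaping lemma excludes the values from $-\kk(\beta)-1$ to $\kk(\beta)-1$.
\end{proof}

Lattice points will be counted with the following extension, due to Hopkins and Postnikov, of Stanley's formula for zonotopes.

\begin{thm}[{\cite[Theorem 1.2]{HP}}]\label{thm:HP}
Let $K$ be a polytope with vertices in $Q$, and let $k_\alpha\in\mathbb Z_{\ge0}$ for $\alpha\in\Phi^+$. Then
\[
\#\Bigl(Q\cap\Bigl(K+\sum_{\alpha\in\Phi^+}k_\alpha[0,\alpha]\Bigr)\Bigr)=\sum_X\#(\overline K\cap\overline Q)\,\rVol_Q(X)\prod_{\alpha\in X}k_\alpha ,
\]
where $X$ runs over the linearly independent subsets of $\Phi^+$, and bars denote images in $V/\Span X$.
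\end{thm}

\subsection{Stabilization as a Bruhat minimum}

\begin{prop}\label{prop:p}
For $\mu\in P$, the set $\mu-Z$ has a Bruhat-least element $p(\mu)$. For $\nu\in\mu-\rho_\kk+Q$, we have
\[
p(\mu)\preceq\nu\iff\mu\in K_\nu+\Pi(\rho_\kk).
\]
\end{prop}

\begin{proof}
Let $\Lambda=\mu-\rho_\kk+Q$ and $M=\mu-\Pi(\rho_\kk)$, so that $M\cap\Lambda=\mu-Z$. Choose $w$ with $\mu-c\in D_w$. Put
\[
\lambda=\lceil M_{(w)}\rceil_w=\lceil\mu-w\rho_\kk\rceil_w,\qquad z=\mu-\lambda .
\]
Then $w\rho_\kk-z=\sum_ia_iw\alpha_i$ with $a_i\in\mathbb Z_{\ge0}$.

We claim that $z\in D_w$. Suppose instead that $\ip z{\beta^\vee}\le-1$ for some $\beta=w\alpha_i$. Distinct simple roots have nonpositive inner product and $\rho_\kk$ is dominant, so this forces $a_i\ge1$. Hence $\lambda-\beta\ge_w\mu-w\rho_\kk$. Also
\[
\ip{\lambda-c}{\beta^\vee}=\ip{\mu-c}{\beta^\vee}-\ip z{\beta^\vee}>1,
\]
where the inequality is strict because $\ip{\mu-c}{\beta^\vee}$ is nonnegative and not an integer. So $\lambda\searrow\lambda-\beta$, contradicting the minimality of $\lambda$.

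Thus $z\in D_w$ and $z\le_ww\rho_\kk$, so $z\in Z$ and $\lambda\in M$. As $M\subseteq M_{(w)}+C_w$, the weight $\lambda$ is least in $M\cap\Lambda$.

If $\lambda\preceq\nu$, then $\lambda\in K_\nu\cap M$. Conversely, if $K_\nu$ meets $M$, then $\lambda\preceq\nu$ by~\eqref{eq:crit}. Finally, $K_\nu$ meets $M$ exactly when $\mu\in K_\nu+\Pi(\rho_\kk)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closest}]
It suffices to show that $p$ is unchanged by firing and that $p(\eta_\kk(\lambda))=\lambda$ for all $\lambda\in P$.

Let $\mu\to\mu+\alpha$ be a truncated move, and put $k=\kk(\alpha)$. Then $k\ge1$ and $-k\le\ip\mu{\alpha^\vee}\le k-1$.

First let $\lambda=p(\mu)$ and $z=\mu-\lambda\in Z$. Suppose $z+\alpha\notin Z$. Lemma~\ref{lem:escape} gives $\ip z{\alpha^\vee}\ge k\ge1$. Hence $z-\alpha\in Z$ and $\ip\lambda{\alpha^\vee}\le-1$. So $\lambda\searrow\lambda+\alpha\in\mu-Z$, a contradiction. Therefore $\lambda\in\mu+\alpha-Z$, and $p(\mu+\alpha)\preceq p(\mu)$.

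Next let $\lambda=p(\mu+\alpha)$ and $z=\mu+\alpha-\lambda\in Z$. Suppose $z-\alpha\notin Z$. Lemma~\ref{lem:escape} gives $\ip z{\alpha^\vee}\le-k\le-1$. Hence $z+\alpha\in Z$ and $\ip\lambda{\alpha^\vee}\ge(-k+2)+k=2$. So $\lambda\searrow\lambda-\alpha\in\mu+\alpha-Z$, again a contradiction. Therefore $\lambda\in\mu-Z$, and $p(\mu)\preceq p(\mu+\alpha)$.

For the stable weights, note that $\lambda\in\eta_\kk(\lambda)-Z\subseteq\lambda+C_{w_\lambda}$. Every $\beta\in\Psi_\lambda$ pairs positively with $\lambda\in D_{w_\lambda}$, so $\beta\in w_\lambda\Phi^+$ and $\lambda-\beta\notin\lambda+C_{w_\lambda}$. By Proposition~\ref{prop:cone}, $\lambda=\lceil\lambda\rceil_{w_\lambda}$. Hence $p(\eta_\kk(\lambda))=\lambda$.
\end{proof}

\subsection{The positive formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:closest} and Proposition~\ref{prop:p},
\[
\sum_{\nu\preceq\lambda}L^\tr_\nu(\kk)=\#\Bigl((\lambda+\rho_\kk+Q)\cap\bigl(K_\lambda+\Pi(\rho_\kk)\bigr)\Bigr).
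\]
Translate by $\rho_\kk-\lambda$. Since $2\rho_\kk\in Q$, the right side becomes the number of points of $Q$ in $(K_\lambda-\lambda)+\sum_{\alpha\in\Phi^+}\kk(\alpha)[0,\alpha]$. By Theorem~\ref{thm:HP}, it equals
\[
\sum_X\#\{\text{$X$-slices for $\lambda+Q$ that meet $K_\lambda$}\}\,\rVol_Q(X)\,\kk^X .
\]
By Corollary~\ref{cor:slice}, a slice $A$ meets $K_\lambda$ exactly when $r(A)\preceq\lambda$. By Proposition~\ref{prop:local}, the number of such slices is $\sum_{\nu\preceq\lambda}m_\nu(X)$. Thus
\[
\sum_{\nu\preceq\lambda}L^\tr_\nu(\kk)=\sum_{\nu\preceq\lambda}\sum_Xm_\nu(X)\,\rVol_Q(X)\,\kk^X
\]
for every $\lambda\in P$. The theorem follows by induction along the Bruhat order.
\end{proof}

\begin{example}\label{ex:theta}
Let $\widehat\theta$ be the highest short root. It is dominant, and $\ip{\widehat\theta}{\beta^\vee}\le1$ for all roots $\beta\ne\widehat\theta$. So $\Psi_{\widehat\theta}=\{\widehat\theta\}$ and $S_{\widehat\theta}=\{0,\widehat\theta\}$. The slices that round to $\widehat\theta$ are those which meet the segment $[0,\widehat\theta]$ and do not contain $0$. Hence $m_{\widehat\theta}(X)=0$ if $\widehat\theta\in\Span X$. Otherwise $m_{\widehat\theta}(X)$ is the largest integer that divides the image of $\widehat\theta$ in $\overline Q$.

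In $G_2$ we have $\widehat\theta=2\alpha_1+\alpha_2$. The two other short positive roots contribute $1$ each, and the three long ones contribute $2$, $1$ and $1$. Writing $k_s$ and $k_l$ for the values of $\kk$ on short and long roots, we get
\[
L^\tr_{\widehat\theta}(\kk)=4k_l+2k_s+1 .
\]
This agrees with the computed value in~\cite[Table 1]{HP}, whereas~\eqref{eq:HP} predicts $3k_l+2k_s+1$.
\end{example}

\subsection{The formula in Types A and B}

Let $A$ be an $X$-slice. Apply the third standard fact above to $\Phi\cap\Span X$. It shows that $A\cap\Lambda$ contains a unique weight $\mu_A$ with $\ip{\mu_A}{\alpha^\vee}\in\{0,1\}$ for all $\alpha\in\Phi^+\cap\Span X$. Every other point of $A\cap\Lambda$ has a descent within $A$. So $\mu_A$ is the least element of $A\cap\Lambda$, and in particular $r(A)\preceq\mu_A$.

Formula~\eqref{eq:HP} is what Theorem~\ref{thm:main} would say if $r(A)$ were always equal to $\mu_A$.

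\begin{proof}[Proof of Theorem~\ref{thm:AB}]
Let $\Phi$ be of Type A or B. It is enough to show that $r(A)\in A$ for every $X$-slice $A$, since then $r(A)=\mu_A$.

Put $\lambda=r(A)$ and $a=\overline\lambda-\overline A\in\overline Q$. By Proposition~\ref{prop:local}, we can write $a=\sum_{\beta\in\Psi_\lambda}t_\beta\overline\beta$ with $t_\beta\ge0$. There is also $w$ such that $a\in\overline{C_w}$ and $a-\overline\beta\notin\overline{C_w}$ for all $\beta\in\Psi_\lambda$. This last condition forces $\Psi_\lambda\subseteq w\Phi^+$.

The dual cone of $\Span X+C_w$ is $X^\perp\cap D_w$. It is an intersection of $D_w$ with root hyperplanes, so it is a face of $D_w$. Let it be generated by the $w\xi_j$ with $j\in J$. Then $\overline{C_w}$ is defined by the inequalities $\ip{\,\cdot\,}{w\xi_j}\ge0$ for $j\in J$.

Suppose that $t_\beta>0$ for some $\beta$. We claim there is $\beta'\in\Psi_\lambda$ with $\beta'\le_w\beta$ all of whose coordinates in the basis $w\alpha_1,\dots,w\alpha_n$ are $0$ or $1$. In Type A we take $\beta'=\beta$. In Type B, choose coordinates in which this basis is $e_1-e_2,\dots,e_{n-1}-e_n,e_n$. We can again take $\beta'=\beta$ unless $\beta=e_i+e_{i'}$. In that case $\beta^\vee=\frac12(e_i^\vee+e_{i'}^\vee)$. Since $\ip{\lambda-c}{\beta^\vee}>1$, one of $e_i$ and $e_{i'}$ lies in $\Psi_\lambda$, and it serves as $\beta'$.

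For $j\in J$, the number $\ip a{w\xi_j}$ is a nonnegative integer, and it is positive whenever $\ip\beta{w\xi_j}>0$. It is therefore at least $\ip{\beta'}{w\xi_j}$. Hence $a-\overline{\beta'}\in\overline{C_w}$, a contradiction. So $a=0$, which means $\lambda\in A$.

Now let $\Phi$ be of any other type, and take $\lambda=\widehat\theta$. The sum in~\eqref{eq:HP} is over the $X$ with $\widehat\theta\notin\Span X$. By Example~\ref{ex:theta}, each of these has $m_{\widehat\theta}(X)\ge1$. In Types $C_n$ $(n\ge3)$, $D_n$ $(n\ge4)$, $E_6$, $E_7$, $E_8$, $F_4$ and $G_2$, some simple root $\alpha_i$ has coefficient $d\ge2$ in $\widehat\theta$. For $X=\{\alpha_j:j\neq i\}$ we get $m_{\widehat\theta}(X)=d$. So at $\kk=1$ the left side of~\eqref{eq:HP} exceeds the right side.
\end{proof}

\begin{remark}\label{rem:sym}
In every type, $r(A)$ and $\mu_A$ lie in the same $W$-orbit. A descent from $\lambda$ stays on a segment $[\lambda,s_\beta\lambda]$, so $K_\lambda\subseteq\Pi(\lambda)$ for all $\lambda$. This gives $r(A)\in\Pi(\mu_A)$, and it also shows that $A$ meets $\Pi(r(A))$. By~\cite[Lemma 1.5]{HP}, a slice that meets $\Pi(\lambda)$, with $\lambda\in\Lambda$, contains a point of $\Pi^Q(\lambda)$. So $A$ contains a point of $\Pi^Q(r(A))$, and this point is $\succeq\mu_A$. Hence $\mu_A\in\Pi(r(A))$, and the two orbits coincide. Therefore
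\[
\sum_{\mu\in W\lambda}m_\mu(X)=\#\{\mu\in W\lambda:\ip\mu{\alpha^\vee}\in\{0,1\}\text{ for all }\alpha\in\Phi^+\cap\Span X\}.
\]
The right side is the coefficient in~\cite[Corollary 3.14]{HP}. So Theorem~\ref{thm:main} refines the symmetric formula coefficient by coefficient.
\end{remark}

\begin{remark}
Let $\gamma(x)=wx+\omega$, with $w\in W$ and $\omega\in P$, be a symmetry of $\mathfrak A$. These maps form a copy of $P/Q$. Each of them preserves $\preceq$ and sends $\mu-Z$ to $\gamma\mu-Z$. By Theorem~\ref{thm:closest}, $s^\tr_\kk$ commutes with $\gamma$, and so $L^\tr_{\gamma\lambda}=L^\tr_\lambda$. This is the invariance anticipated in~\cite[Section 4.1]{HP}.
\end{remark}

\section{Future directions}\label{sec:future}

Our proof of Theorem~\ref{thm:main} is not bijective. It does not decompose the fibers of $s^\tr_\kk$ into half-open parallelepipeds, and we do not answer the tiling questions in~\cite[Section 4.2]{HP}. Proposition~\ref{prop:local} suggests that the tiles of the fiber over $\lambda$ should be indexed by the pairs $(X,A)$ with $r(A)=\lambda$. We also do not address reciprocity for these polynomials.

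\appendix

\section{The projection lemma for root polytopes}

Lemma 1.6 of~\cite{HP} was proved there case by case, with computer calculations for the exceptional types, and a uniform proof was posed as a problem. Cellini and Marietti~\cite{CM} made partial progress on it. The main consequence of the lemma, the integrality statement quoted in Remark~\ref{rem:sym}, is a form of a conjecture of Kottwitz and Rapoport that was proved by Gashi~\cite{Gas}. Here is a uniform proof of the lemma itself, with an explicit constant.

\begin{prop}
Let $U\ne\{0\}$ be a subspace spanned by roots, and let $\pi$ be the orthogonal projection onto $U$. For every $\alpha\in\Phi$,
\[
\pi\alpha\in\frac{2|\pi\alpha|^2}{|\alpha|^2}\conv(\Phi\cap U).
\]
Consequently, $\pi(\conv\Phi)\subseteq\kappa\conv(\Phi\cap U)$ for some $1\le\kappa<2$.
\end{prop}

\begin{proof}
Let $\Phi_1,\dots,\Phi_r$ be the irreducible components of $\Phi\cap U$, and let $v_i$ be the orthogonal projection of $\alpha$ onto $\Span\Phi_i$. The operator $v\mapsto\frac12\sum_{\beta\in\Phi_i}\ip v\beta\beta$ on $\Span\Phi_i$ is symmetric and positive definite. It commutes with the Weyl group of $\Phi_i$, which acts irreducibly. So it is multiplication by a scalar $b_i>0$, and
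\[
b_iv_i=\sum_{\beta\in\Phi_i,\ \ip\alpha\beta>0}\ip\alpha\beta\,\beta .
\]
Whenever $\ip\alpha\beta>0$ we have $\ip\beta{\alpha^\vee}\ge1$, that is, $\ip\alpha\beta\ge|\alpha|^2/2$. Pairing the display with $\alpha$ therefore gives
\[
b_i|v_i|^2\ge\frac{|\alpha|^2}2\sum_{\beta\in\Phi_i,\ \ip\alpha\beta>0}\ip\alpha\beta .
\]
Thus $v_i$ is a nonnegative combination of roots in $\Phi_i$ whose coefficients sum to at most $2|v_i|^2/|\alpha|^2$. Summing over $i$ and using $0\in\conv(\Phi\cap U)$ proves the first assertion.

For the second, a root in $U$ already lies in $\conv(\Phi\cap U)$, and a root outside $U$ has $|\pi\alpha|<|\alpha|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACEP} F.~Ardila, F.~Castillo, C.~Eur and A.~Postnikov, \emph{Coxeter submodular functions and deformations of Coxeter permutahedra}, Adv. Math. 365 (2020), 107039.

\bibitem{BWB} M.~Bechtloff Weising and A.~E.~Black, \emph{Saturation for non-symmetric Macdonald polynomials}, arXiv:2508.00336.

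\bibitem{BJK} M.~Besson, S.~Jeralds and J.~Kiers, \emph{Weight polytopes and saturation of Demazure characters}, arXiv:2202.05405.

\bibitem{CM} P.~Cellini and M.~Marietti, \emph{Root systems, affine subspaces, and projections}, arXiv:2109.00944.

\bibitem{GHMP} P.~Galashin, S.~Hopkins, T.~McConville and A.~Postnikov, \emph{Root system chip-firing I: interval-firing}, Math. Z. 292 (2019); arXiv:1708.04850.

\bibitem{Gas} Q.~R.~Gashi, \emph{On a conjecture of Kottwitz and Rapoport}, arXiv:0805.4575.

\bibitem{HP} S.~Hopkins and A.~Postnikov, \emph{A positive formula for the Ehrhart-like polynomials from root system chip-firing}, Algebr. Comb. 2 (2019), 1159--1196; arXiv:1803.08472.

\bibitem{Hum} J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{Mac} I.~G.~Macdonald, \emph{Affine Hecke Algebras and Orthogonal Polynomials}, Cambridge University Press, 2003.

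\bibitem{Mur} K.~Murota, \emph{Discrete Convex Analysis}, SIAM, 2003.

\bibitem{Sch} F.~Schremmer, \emph{Affine Bruhat order and Demazure products}, arXiv:2205.02633.

\bibitem{Ste} J.~R.~Stembridge, \emph{The partial order of dominant weights}, Adv. Math. 136 (1998), 340--364.

\bibitem{TW} E.~Tsukerman and L.~Williams, \emph{Bruhat interval polytopes}, arXiv:1406.5202.

\end{thebibliography}

\end{document}
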